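\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\T}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bP}{\mathbf P}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\gH}{\mathrel{\mathscr H}}
\newcommand{\Eq}{\mathfrak{Eq}}
\newcommand{\Cong}{\operatorname{\mathsf{Cong}}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\restr}{{\restriction}}
\newcommand{\sub}{\subseteq}
\newcommand{\mr}{\mathrel}
\newcommand{\cg}[1]{\langle #1\rangle}
\newcommand{\AND}{\qquad\text{and}\qquad}

\numberwithin{equation}{section}
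\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Congruences of regular parts of variants of full transformation semigroups: a short proof via rectangular bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $P$ be the semigroup of regular elements of the variant $\T_X^a$ of a finite full transformation monoid, where $a$ has rank $r\geq2$. Dolinka, East and Ru\v{s}kuc determined the congruence lattice of $P$, as an explicit subdirect product of $\Cong(\T_r)$ and a family of lattices of equivalence relations. We give a short, self-contained proof of all four parts of their theorem. We write $P$ as a homomorphic image of the direct product of $\T_r$ and a rectangular band, and observe that a congruence of such a product can be read off one coordinate at a time. The argument needs neither Mal'cev's list of the congruences of $\T_r$ nor the structure theory of variants.

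\medskip\noindent
\emph{Keywords}: Congruence lattice, variant, full transformation semigroup, rectangular band, subdirect product.

\medskip\noindent
MSC (2020): 20M20, 20M10, 08A30.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

The congruences of the full transformation monoid $\T_X$ have been known since Mal'cev's paper of 1952 \cite{Malcev}; for finite $X$ they form a chain. Classifications are now available for many related semigroups, among them diagram monoids \cite{EMRT} and direct products of transformation monoids \cite{ABG}. The memoir \cite{ER} develops a general method and surveys the subject.

\emph{Variants}, studied by Hickey in \cite{Hickey}, behave quite differently. For $a\in\T_X$, the variant $\T_X^a$ is the set $\T_X$ with the product $f\star g=fag$. Its regular elements form a subsemigroup $P$, which Dolinka and East \cite{DE} described as an inflated copy of $\T_r$, where $r=\rank(a)$. The inflation creates many congruences: when $|X|=4$ and $r=3$ there are $271$, against $7$ for $\T_3$. Dolinka, East and Ru\v{s}kuc \cite{DER} found the structure of $\Cong(P)$ in general. Their main theorem, recalled below as Theorem~\ref{thm:main}, consists of four direct and subdirect decompositions.

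The proof in \cite{DER}, which is the only earlier one we know of, works inside $P$. It rests on Mal'cev's classification, on results of \cite{EMRT,ER} about congruences built from normal subgroups, and on the theory of Green's relations and their `hat' extensions from \cite{DE,Sand1}. It computes the congruence of $P$ generated by each congruence of $\T_r$, and then treats the decompositions in turn, checking for each that the maps involved preserve joins, separate congruences and have the right image. This takes more than twenty intermediate results, with the fourth decomposition left as an analogue of the third.

Here we work in a larger semigroup whose multiplication is simpler. Every element of $P$ is a composite
\[
X\xrightarrow{\ u\ }\{1,\ldots,r\}\xrightarrow{\ t\ }\{1,\ldots,r\}\xrightarrow{\ v\ }X,
\]
with $u$ and $v$ taken from sets $U$ and $V$ for which $vau$ is always the identity. So $P$ is an image of $U\times\T_r\times V$, with product $(u,s,v)(u',t,v')=(u,st,v')$. In this semigroup one can overwrite either outer coordinate by a multiplication, leaving the other two untouched. Consequently each congruence splits into three components, one for each coordinate. The components give all four decompositions, and since they are compared by inclusion, we never need to compute a join of congruences of $P$. The only information required about $\Cong(\T_r)$ is a small, group-free part of Mal'cev's theorem, which we prove directly.

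The ingredients have precedents. The factorisation of the elements of $P$ is a concrete form of \emph{MI-domination}, the property of being a union of local monoids at mid-identities, which was developed in \cite{Sand1} and established for transformations in \cite{Sand2}. Earlier, Blyth and Hickey \cite{BH} connected a domination property of this kind with direct products having a rectangular band as a factor. Covering a regular semigroup by a Rees matrix semigroup is a technique of McAlister~\cite{McA}, and our cover is a Rees matrix semigroup in which every matrix entry is $1$. The splitting of congruences (Proposition~\ref{prop:band}) is modelled on the linked triples of completely $0$-simple semigroups \cite[Section 3.5]{Howie}, and is elementary enough that it may well be known. Our contribution is to show that these ideas yield the theorem of \cite{DER} with very little further work.

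Section~\ref{sect:prelim} contains preliminaries, and Section~\ref{sect:statement} the statement of the theorem. In Section~\ref{sect:aux} we construct the cover and describe the congruences of $P$ by triples. Sections~\ref{sect:sub} and~\ref{sect:int} deduce the four decompositions, and Section~\ref{sect:conc} comments on the hypotheses.

\section{Preliminaries}\label{sect:prelim}

The facts stated without proof in this section are textbook material; see \cite{Howie,GM}. Maps act on the right, and are composed from left to right. We write $\im(f)$ and $\ker(f)$ for the image and kernel of a map $f$, and $\rank(f)=|{\im(f)}|$.

\subsection{Congruences and subdirect products}

The equivalences on a set $Z$ form a lattice $\Eq(Z)$, with least element $\Delta_Z$ and greatest element~$\nabla_Z$. The congruences of a semigroup $S$ form a sublattice $\Cong(S)$ of $\Eq(S)$. We use the \emph{Correspondence Theorem} in the following form: for a surjection $p:Z\to Z'$, taking preimages is a lattice isomorphism from $\Eq(Z')$ to the interval $[\ker(p),\nabla_Z]$ of $\Eq(Z)$; and if $p$ is a semigroup morphism, then congruences correspond to congruences.

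An order isomorphism from a lattice onto a sublattice of a lattice $L$ is a lattice embedding into $L$. When $L$ is a direct product, an embedding is \emph{subdirect} if its image projects onto every factor.

An element $x$ of a semigroup $S$ is \emph{regular} if $x=xyx$ for some $y\in S$. Green's relations $\gL$ and $\gR$ relate the elements that generate the same left ideal and the same right ideal, respectively, and ${\gH}={\gL}\cap{\gR}$.

\subsection{Full transformation monoids}

Fix $r\geq2$, and let $T=\T_r$ be the monoid of all self-maps of $[r]=\{1,\ldots,r\}$. Every element of $T$ is regular, and for $s,t\in T$ we have
\begin{equation}\label{eq:div}
s\in Tt\iff\im(s)\sub\im(t)\AND s\in tT\iff\ker(s)\supseteq\ker(t).
\end{equation}
Thus $s\gH t$ precisely when $s$ and $t$ have the same image and kernel. For $0\leq q\leq r$ put
\[
I_q^T=\{t\in T:\rank(t)\leq q\}\AND R_q^T=\Delta_T\cup(I_q^T\times I_q^T).
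\]
The non-empty ideals of $T$ are $I_1^T\subset\cdots\subset I_r^T$. The smallest consists of the constant maps $z_1,\ldots,z_r$, where $z_i$ has image $\{i\}$. The \emph{rank} of $\xi\in\Cong(T)$ is the largest $q$ with $R_q^T\sub\xi$.

The next lemma is contained in Mal'cev's theorem \cite{Malcev}. For completeness we include a direct proof, along standard lines (compare \cite[Section 6.3]{GM}).

\begin{lemma}\label{lem:T}
Let $\xi,\xi'\in\Cong(T)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{T1} If $q=\rank(\xi)$, then $\xi\sub R_q^T\cup{\gH}$.
\item\label{T2} We have $\rank(\xi\vee\xi')=\max\{\rank(\xi),\rank(\xi')\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{T1}. We may assume that $\xi\neq\Delta_T$, so that $is\neq it$ for some $(s,t)\in\xi$ and $i\in[r]$. Given $j,k\in[r]$, choose $w\in T$ sending $is$ to $j$ and $it$ to $k$. Then $z_j=z_isw\mr\xi z_itw=z_k$, so $I_1^T$ lies in a single $\xi$-class. A class containing a non-empty ideal is itself an ideal. Hence $q\geq1$, and $I_q^T$ is a $\xi$-class.

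Now take any $(s,t)\in\xi$ with $s,t\notin I_q^T$. Suppose $j\in\im(s)\setminus\im(t)$. Choose $J\sub\im(s)$ of size $q+1$ with $j\in J$, and let $w\in T$ fix $J$ pointwise and send all other points into $J\setminus\{j\}$. Then $sw\notin I_q^T$ and $tw\in I_q^T$, a contradiction. Suppose next that $(i,j)\in\ker(t)\setminus\ker(s)$. Choose $w\in T$ whose image consists of $q+1$ points, including $i$ and $j$, from distinct $\ker(s)$-classes. Then $ws\notin I_q^T$ and $wt\in I_q^T$, again a contradiction. By symmetry, $s$ and $t$ have the same image and kernel.

\ref{T2}. Let $q$ be the maximum; only the case $q<r$ needs an argument. The relation $R_q^T\cup{\gH}$ is an equivalence, so by \ref{T1} it contains $\xi\vee\xi'$. It does not contain $R_{q+1}^T$, as it never relates a map of rank $q+1$ to a different map that is constant.
\end{proof}

\section{The statement of the theorem}\label{sect:statement}

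The notation of this section follows \cite{DER}. Let $X$ be a finite set, and let $a\in\T_X$ be an idempotent of rank $r\geq2$. (Every variant of $\T_X$ is isomorphic to one with an idempotent sandwich element~\cite{DE}.) Write $\im(a)=\{a_1,\ldots,a_r\}$ and $A_i=a_ia^{-1}$, so that $a_i\in A_i$.
\begin{itemize}
\item $P=\Reg(\T_X^a)$ is the set of elements of $\T_X$ that are regular for the product $f\star g=fag$.
\item $\kappa=\{(f,g)\in P\times P:afa=aga\}$, and $\lambda=\kappa\cap{\gL}$ and $\rho=\kappa\cap{\gR}$, where Green's relations are those of $(P,\star)$.
\item For $0\leq q\leq r$, we set $I_q^P=\{f\in P:\rank(f)\leq q\}$ and $R_q^P=\Delta_P\cup(I_q^P\times I_q^P)$.
\item The \emph{rank} of a congruence $\theta\sub\kappa$ of $P$ is the largest $q$ with $\kappa\cap R_q^P\sub\theta$.
\end{itemize}
It will be seen in Section~\ref{sect:aux} that $P$ is indeed a semigroup, and that $\kappa$, $\lambda$ and $\rho$ are congruences. Intervals such as $[\Delta_P,\kappa]$ are taken in $\Cong(P)$.

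For a non-empty $I\sub[r]$, let $\cC_I$ consist of the sets $C=\{c_i:i\in I\}$ with $c_i\in A_i$ for each $i$. If $\varnothing\neq J\sub I$, such a set has a restriction $C\restr_J=\{c_j:j\in J\}\in\cC_J$.

For a partition $\bI$ of $[r]$, let $\cP_\bI$ consist of the partitions $\bP=\{P_K:K\in\bI\}$ of $X$ with $P_K\cap\im(a)=\{a_i:i\in K\}$ for each $K$. Write $\bJ\preceq\bI$ when $\bI$ refines $\bJ$. In that case $\bP$ has a restriction $\bP\restr_\bJ\in\cP_\bJ$, obtained by merging $P_K$ and $P_{K'}$ whenever $K$ and $K'$ lie in the same block of $\bJ$.

In both settings, a binary relation is restricted by restricting the two entries of each of its pairs. Below, $\prod_I$ runs over the non-empty subsets of $[r]$, and $\prod_\bI$ over the partitions of $[r]$.

\begin{thm}[Dolinka, East and Ru\v{s}kuc \cite{DER}]\label{thm:main}
With the above notation, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
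\item\label{m1} There is a subdirect embedding $\Cong(P)\to\Cong(\T_r)\times[\Delta_P,\kappa]$ whose image consists of the pairs $(\xi,\theta)$ with $\rank(\xi)\leq\rank(\theta)$.
\item\label{m2} There is a lattice isomorphism $[\Delta_P,\kappa]\to[\Delta_P,\lambda]\times[\Delta_P,\rho]$.
\item\label{m3} There is a subdirect embedding $[\Delta_P,\rho]\to\prod_I\Eq(\cC_I)$ whose image consists of the tuples $(\psi_I)$ with $\psi_I\restr_J\sub\psi_J$ whenever $\varnothing\neq J\sub I$.
\item\label{m4} There is a subdirect embedding $[\Delta_P,\lambda]\to\prod_\bI\Eq(\cP_\bI)$ whose image consists of the tuples $(\psi_\bI)$ with $\psi_\bI\restr_\bJ\sub\psi_\bJ$ whenever $\bJ\preceq\bI$.
\end{enumerate}
\end{thm}

Part \ref{m1} is proved in Section~\ref{sect:sub}, and parts \ref{m2}--\ref{m4} in Section~\ref{sect:int}.

\section{Auxiliary results}\label{sect:aux}

We first find the congruences of the direct product of an arbitrary monoid and a rectangular band (Subsection~\ref{ss:band}). We then realise $P$ as a quotient of such a product (Subsection~\ref{ss:cover}), and put the two together (Subsection~\ref{ss:triples}).

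\subsection{The product of a monoid and a rectangular band}\label{ss:band}

Let $M$ be a monoid, let $U$ and $V$ be non-empty sets, and give $U\times M\times V$ the product
\[
(u,s,v)(u',t,v')=(u,st,v').
\]
Consider a congruence $\xi$ of $M$, a family $\alpha=(\alpha_t)_{t\in M}$ of equivalences on $U$, and a family $\beta=(\beta_t)_{t\in M}$ of equivalences on $V$. We call the triple $(\xi,\alpha,\beta)$ \emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=12mm]
\item\label{A1} $\alpha_t\sub\alpha_{tw}$ and $\beta_t\sub\beta_{wt}$ for all $t,w\in M$, and
\item\label{A2} $\alpha_s=\alpha_t$ and $\beta_s=\beta_t$ whenever $s\mr\xi t$.
\end{enumerate}
Families and triples are ordered by inclusion in every component.

\begin{prop}\label{prop:band}
The rule
\begin{equation}\label{eq:rule}
(u,s,v)\mr\sigma(u',t,v')\iff s\mr\xi t,\ \ u\mr{\alpha_t}u'\ \text{ and }\ v\mr{\beta_t}v'
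\end{equation}
defines an order isomorphism $(\xi,\alpha,\beta)\mapsto\sigma$ from the set of admissible triples to $\Cong(U\times M\times V)$.
\end{prop}

\begin{proof}
For an admissible triple, $\sigma$ is an equivalence by \ref{A2}. Multiplying a related pair as in \eqref{eq:rule} on the right by $(u_0,w,v_0)$ gives $(u,sw,v_0)$ and $(u',tw,v_0)$, and these are related by \ref{A1}. Left multiplication is symmetric, so $\sigma$ is a congruence. The triple is recovered from $\sigma$ by
\begin{equation}\label{eq:read}
\begin{aligned}
s\mr\xi t&\iff(u,s,v)\mr\sigma(u,t,v),\\
u\mr{\alpha_t}u'&\iff(u,t,v)\mr\sigma(u',t,v),\\
v\mr{\beta_t}v'&\iff(u,t,v)\mr\sigma(u,t,v').
\end{aligned}
\end{equation}
Both \eqref{eq:rule} and \eqref{eq:read} respect inclusion, so it remains to show that every congruence $\sigma$ arises.

Multiplication by $(u_0,1,v_0)$ on the left or right shows that
\begin{quote}
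\emph{two $\sigma$-related elements remain related if both first coordinates are overwritten by any $u_0\in U$, or both third coordinates by any $v_0\in V$.}
\end{quote}
Hence no right-hand side in \eqref{eq:read} depends on the outer coordinates shared by its two elements, and we may use \eqref{eq:read} to define equivalences $\xi$, $\alpha_t$ and $\beta_t$. Multiplying by $(u,w,v)$ shows that $\xi$ is a congruence and that \ref{A1} holds. If $s\mr\xi t$, then changing a middle coordinate from $s$ to $t$ does not change the $\sigma$-class, and this gives \ref{A2}.

Finally, we check \eqref{eq:rule}. Each side implies $s\mr\xi t$ (on the left, overwrite both outer coordinates), so by the previous sentence we may assume that $s=t$. The forward implication then follows by overwriting the third, respectively the first, coordinates. The converse follows from $(u,t,v)\mr\sigma(u',t,v)\mr\sigma(u',t,v')$.
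\end{proof}

\subsection[A cover of P]{\boldmath A cover of $P$}\label{ss:cover}

Let $\pi:X\to[r]$ send each $A_i$ to $i$, and let $\iota:[r]\to X$ send $i$ to $a_i$. Thus $a=\pi\iota$, while $\iota\pi=1$ is the identity of $T$. From now on,
\[
U=\{u:X\to[r]\mid\iota u=1\}\AND V=\{v:[r]\to X\mid v\pi=1\}.
\]
The two conditions say that $a_iu=i$ and $iv\in A_i$ for all $i$. Note that $\pi\in U$ and $\iota\in V$.

Let $t\in T$ have image $I$, and let $\bI=[r]/\ker(t)$. Consider the maps
\begin{equation}\label{eq:maps}
V\to\cC_I:v\mapsto Iv\AND U\to\cP_\bI:u\mapsto\bI u^{-1}=\{Ku^{-1}:K\in\bI\}.
\end{equation}
Both are surjective. To obtain $\{c_i:i\in I\}$, put $iv=c_i$ for $i\in I$ and $iv=a_i$ otherwise. To obtain $\{P_K:K\in\bI\}$, put $a_iu=i$ and send the other points of each $P_K$ anywhere in $K$. Moreover, for $i\in I$ the only point of $Iv$ in $A_i$ is $iv$, and for $i\in K\in\bI$ the block of $\bI u^{-1}$ containing $a_i$ is $Ku^{-1}$. Therefore
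\begin{equation}\label{eq:fibres}
Iv=Iv'\iff tv=tv'\AND\bI u^{-1}=\bI(u')^{-1}\iff ut=u't.
\end{equation}
As every $u\in U$ is surjective and every $v\in V$ is injective, the composite $utv\in\T_X$ has image $Iv$, kernel partition $\bI u^{-1}$, and the same rank as $t$.

\begin{lemma}\label{lem:cover}
The map $(u,t,v)\mapsto utv$ is a morphism $U\times T\times V\to\T_X^a$ with image $P$. For $f=usv$ and $g=u'tv'$ we have
\begin{align*}
f\mr\kappa g&\iff s=t,\\
f\mr\lambda g&\iff s=t\text{ and }tv=tv',\\
f\mr\rho g&\iff s=t\text{ and }ut=u't,\\
f=g&\iff s=t,\ ut=u't\text{ and }tv=tv'.
\end{align*}
\end{lemma}

\begin{proof}
The map is a morphism because $(usv)\star(u'tv')=us(v\pi)(\iota u')tv'=u(st)v'$. Every element of $T$ is regular, hence so is every element of $U\times T\times V$, and the image lies in $P$.

Conversely let $f\in P$, say $f=fahaf$ with $h\in\T_X$. From $f=(fah)af$, every value of $f$ has the form $a_if$. For $x\in X$ let $xu$ be some $i$ with $a_if=xf$, choosing $a_iu=i$. Then $u\in U$ and $f=u\iota f$. From $f=fa(haf)$, the map $a$ is injective on $\im(f)$, so each $A_i$ contains at most one point of $\im(f)$. Let $iv$ be this point, or $a_i$ if there is none. Then $v\in V$ and $f=f\pi v$. Hence $f=u(\iota f\pi)v$, with $\iota f\pi\in T$.

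Now let $f=usv$ and $g=u'tv'$. Then $afa=\pi s\iota$ and $aga=\pi t\iota$, which gives the description of $\kappa$. For the other three statements we may therefore assume that $s=t$. If $f\gL g$, then $f$ and $g$ have equal images, so $tv=tv'$ by \eqref{eq:fibres}. Conversely, $tv=tv'$ gives $f=(uv)\star g$ and $g=(u'v)\star f$. If $f\gR g$, then $f$ and $g$ have equal kernels, so $ut=u't$ by \eqref{eq:fibres}. Conversely, $ut=u't$ gives $f=g\star(uv)$ and $g=f\star(uv')$. In particular, $f=g$ implies both equations; and together they give $utv=u'tv=u'tv'$.
\end{proof}

\subsection[Congruences of P as triples]{\boldmath Congruences of $P$ as triples}\label{ss:triples}

For $t\in T$, put $\alpha_t^0=\{(u,u')\in U\times U:ut=u't\}$ and $\beta_t^0=\{(v,v')\in V\times V:tv=tv'\}$. Define
\begin{align*}
\fA&=\{\alpha\in\Eq(U)^T:\alpha_t^0\sub\alpha_t\sub\alpha_{tw}\text{ for all }t,w\in T\},\\
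\fB&=\{\beta\in\Eq(V)^T:\beta_t^0\sub\beta_t\sub\beta_{wt}\text{ for all }t,w\in T\}.
\end{align*}
The defining inclusions are preserved by componentwise meets and joins, so these are sublattices of the direct powers $\Eq(U)^T$ and $\Eq(V)^T$. Their least elements are $\alpha^0$ and $\beta^0$. In each, the greatest element is the family of universal relations, which we denote by $\nabla$.

\begin{prop}\label{prop:triples}
The set of triples $(\xi,\alpha,\beta)\in\Cong(T)\times\fA\times\fB$ satisfying \ref{A2} is order isomorphic to $\Cong(P)$. The congruence $\cg{\xi,\alpha,\beta}$ corresponding to such a triple is given by
\begin{equation}\label{eq:P}
(usv,u'tv')\in\cg{\xi,\alpha,\beta}\iff s\mr\xi t,\ \ u\mr{\alpha_t}u'\ \text{ and }\ v\mr{\beta_t}v'.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cover}, the kernel of $U\times T\times V\to P$ is the congruence with triple $(\Delta_T,\alpha^0,\beta^0)$. The admissible triples above this one are precisely those in the statement. Now apply Proposition~\ref{prop:band} and the Correspondence Theorem.
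\end{proof}

When $\xi=\Delta_T$, condition \ref{A2} holds automatically. Comparing \eqref{eq:P} with Lemma~\ref{lem:cover}, we find
\begin{equation}\label{eq:klr}
\kappa=\cg{\Delta_T,\nabla,\nabla},\qquad\lambda=\cg{\Delta_T,\nabla,\beta^0}\AND\rho=\cg{\Delta_T,\alpha^0,\nabla}.
\end{equation}
So all three relations are congruences, and Proposition~\ref{prop:triples} restricts to an isomorphism
\begin{equation}\label{eq:AB}
\fA\times\fB\to[\Delta_P,\kappa]:(\alpha,\beta)\mapsto\cg{\Delta_T,\alpha,\beta}.
\end{equation}

\section[The subdirect decomposition of Cong(P)]{\boldmath The subdirect decomposition of $\Cong(P)$}\label{sect:sub}

For $\sigma\in\Cong(P)$, let $\sigma\restr_T=\{(s,t)\in T\times T:\pi s\iota\mr\sigma\pi t\iota\}$. This is the restriction of $\sigma$ to the copy $\pi T\iota=a\T_Xa$ of $T$. We prove Theorem~\ref{thm:main}\ref{m1} in the following explicit form.

\begin{thm}\label{thm:sub}
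The map $\sigma\mapsto(\sigma\restr_T,\sigma\cap\kappa)$ subdirectly embeds $\Cong(P)$ in $\Cong(T)\times[\Delta_P,\kappa]$, and its image is $\Lambda=\{(\xi,\theta):\rank(\xi)\leq\rank(\theta)\}$.
\end{thm}

\begin{proof}
By \eqref{eq:P}, the map sends $\cg{\xi,\alpha,\beta}$ to $(\xi,\cg{\Delta_T,\alpha,\beta})$. Lemma~\ref{lem:rank} below identifies \ref{A2} with the inequality defining $\Lambda$. So, by Proposition~\ref{prop:triples} and \eqref{eq:AB}, the map is an order isomorphism onto $\Lambda$.

In either factor the rank of an intersection is the smaller of the two ranks, so $\Lambda$ is closed under meets. It is closed under joins because, for $(\xi,\theta),(\xi',\theta')\in\Lambda$, Lemma~\ref{lem:T}\ref{T2} gives
\[
\rank(\xi\vee\xi')=\max\{\rank(\xi),\rank(\xi')\}\leq\max\{\rank(\theta),\rank(\theta')\}\leq\rank(\theta\vee\theta').
\]
Finally, $\rank(\kappa)=r$ and $\rank(\Delta_T)=0$, so $\Lambda$ contains all pairs $(\xi,\kappa)$ and $(\Delta_T,\theta)$. Hence it projects onto both factors.
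\end{proof}

\begin{lemma}\label{lem:rank}
Let $(\xi,\alpha,\beta)\in\Cong(T)\times\fA\times\fB$, and put $\theta=\cg{\Delta_T,\alpha,\beta}$. Then \ref{A2} holds if and only if $\rank(\xi)\leq\rank(\theta)$.
\end{lemma}

\begin{proof}
Let $q=\rank(\xi)$. The relation $\kappa\cap R_q^P$ consists of $\Delta_P$ and all pairs $(utv,u'tv')$ with $t\in I_q^T$. By \eqref{eq:P}, the inequality $q\leq\rank(\theta)$ is thus equivalent to
\begin{equation}\label{eq:univ}
\alpha_t=\nabla_U\quad\text{and}\quad\beta_t=\nabla_V\qquad\text{for all }t\in I_q^T.
\end{equation}

Assume \eqref{eq:univ}, and let $s\mr\xi t$. If $s,t\in I_q^T$, then $\alpha_s=\alpha_t$ and $\beta_s=\beta_t$ by \eqref{eq:univ}. Otherwise $s\gH t$ by Lemma~\ref{lem:T}\ref{T1}. Then each of $s$ and $t$ is both a left and a right multiple of the other, and the same equalities follow from \ref{A1}.

Conversely, assume \ref{A2}, and let $t\in I_q^T$. Then $q\geq1$, and $t$ is $\xi$-related to the constant maps $z_1$ and $z_2$. Hence $\alpha_t=\alpha_{z_1}\supseteq\alpha_{z_1}^0=\nabla_U$. Likewise $\beta_t$ contains $\beta_{z_1}^0$ and $\beta_{z_2}^0$; that is, it relates any two members of $V$ that agree at $1$ or at $2$. For any $v,v'\in V$, some member of $V$ agrees with $v$ at $1$ and with $v'$ at $2$. So $\beta_t=\nabla_V$.
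\end{proof}

\section[Decompositions of the three intervals]{Decompositions of the three intervals}\label{sect:int}

The remaining parts of the theorem are restatements of \eqref{eq:AB} and of the definitions of $\fA$ and $\fB$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m2}]
By \eqref{eq:klr}, the isomorphism \eqref{eq:AB} carries $\fA\times\{\beta^0\}$ onto $[\Delta_P,\lambda]$, and $\{\alpha^0\}\times\fB$ onto $[\Delta_P,\rho]$. Thus
\[
[\Delta_P,\lambda]\cong\fA,\qquad[\Delta_P,\rho]\cong\fB\AND[\Delta_P,\kappa]\cong\fA\times\fB.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{m3} and \ref{m4}]
We begin with $[\Delta_P,\rho]\cong\fB$. By \eqref{eq:div}, the inclusions $\beta_t\sub\beta_{wt}$ say that $\beta_t\sub\beta_s$ whenever $\im(s)\sub\im(t)$. In particular $\beta_t$ depends only on $I=\im(t)$, which can be any non-empty subset of $[r]$. Deleting repeated coordinates and using \eqref{eq:fibres}, we identify $\fB$ with the sublattice of $\prod_I\Eq(V)$ formed by the tuples $(\beta_I)$ such that
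\begin{itemize}
\item $\beta_I$ contains the kernel of the surjection $V\to\cC_I$ from \eqref{eq:maps}, and
\item $\beta_I\sub\beta_J$ whenever $\varnothing\neq J\sub I$.
\end{itemize}
By the Correspondence Theorem, the tuples with the first property form a lattice isomorphic to $\prod_I\Eq(\cC_I)$, where $(\beta_I)$ corresponds to the tuple $(\psi_I)$ given by
\[
(v,v')\in\beta_I\iff(Iv,Iv')\in\psi_I.
\]
Since $(Iv)\restr_J=Jv$, the second property translates to $\psi_I\restr_J\sub\psi_J$. This gives a lattice embedding with the image stated in \ref{m3}.

Next consider $[\Delta_P,\lambda]\cong\fA$. By \eqref{eq:div}, the inclusions $\alpha_t\sub\alpha_{tw}$ say that $\alpha_t=\alpha_\bI$ depends only on $\bI=[r]/\ker(t)$, which can be any partition of $[r]$, and that $\alpha_\bI\sub\alpha_\bJ$ whenever $\bJ\preceq\bI$. By \eqref{eq:fibres}, $\alpha_t^0$ is the kernel of the surjection $U\to\cP_\bI$. So the Correspondence Theorem replaces each $\alpha_\bI$ by the equivalence $\psi_\bI$ on $\cP_\bI$ given by
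\[
(u,u')\in\alpha_\bI\iff(\bI u^{-1},\bI(u')^{-1})\in\psi_\bI.
\]
Since $(\bI u^{-1})\restr_\bJ=\bJ u^{-1}$, the inclusion $\alpha_\bI\sub\alpha_\bJ$ translates to $\psi_\bI\restr_\bJ\sub\psi_\bJ$. This gives a lattice embedding with the image stated in \ref{m4}.

For subdirectness we use the same tuples as \cite{DER}. In either product, fix an index and put an arbitrary equivalence there. Put the universal relation at all strictly smaller indices (for $\sub$ or~$\preceq$), and the trivial relation at all remaining ones. Trivial relations restrict to trivial relations, so this tuple belongs to the image. Hence every projection is onto.
\end{proof}

\begin{rem}
The maps obtained here are the ones used in \cite{DER}. Indeed, \eqref{eq:P} shows that the isomorphism in \ref{m2} is $\theta\mapsto(\theta\cap\lambda,\theta\cap\rho)$. It also shows that the equivalence $\psi_I$ attached to $\theta\sub\rho$ relates two members of $\cC_I$ exactly when they are the images of a $\theta$-related pair. The same holds for $\theta\sub\lambda$ and $\psi_\bI$, with kernel partitions in place of images.
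\end{rem}

\section{Concluding remarks}\label{sect:conc}

At no point did the proof use the finiteness of $X$. Theorem~\ref{thm:main} therefore holds as stated for any set $X$ and any idempotent $a\in\T_X$ of finite rank $r\geq2$.

The authors of \cite{DER} ask how far their methods extend to other variants and sandwich semigroups, and name their reliance on Mal'cev's classification as the main obstacle. In the present proof, Proposition~\ref{prop:triples} and parts \ref{m2}--\ref{m4} use nothing about the congruences of $\T_r$. These enter only in Section~\ref{sect:sub}, to turn \ref{A2} into an inequality of ranks and to show that the inequality survives joins. More generally, Proposition~\ref{prop:band} describes the congruences of any homomorphic image of a semigroup $U\times M\times V$, as the admissible triples lying above the triple of the kernel. It would be interesting to know for which monoids $M$ and which kernels these triples are closed under componentwise joins, as they are for $P$.

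\end{document}
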